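\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{maintheorem}[theorem]{Main Theorem}{\bfseries}{\itshape}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\E}{\mathbb{E}}

\title{A Short Convergence Proof for\\ Dampened Mann Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dampened Mann iteration approximates the least fixpoint of a monotone,
non-expansive function on non-negative real vectors. Baldan, Gurke,
K\"onig and Wittbold used transfinite induction to prove its
convergence for progressing schemes, a class that allows chaotic
updates and vanishing learning rates. We give an elementary proof of
about one page. It yields both of their main theorems at once, for
known and for approximated functions, including fixpoints with infinite
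components. The key observation is that each Kleene iterate of a
discounted version of the function is a post-fixpoint of all but
finitely many steps of the iteration. We also derive their convergence
theorem for sampled simple stochastic games from Jensen's inequality.
\end{abstract}

\section{Introduction}

We study the computation of the least fixpoint $\mu f$ of a monotone and
non-expansive function $f$ that is accessible only through
approximations $f_n\to f$. A typical instance is the Bellman operator of
a Markov decision process (MDP) or a stochastic game whose probabilities
are being estimated from samples. Such a function can have many
fixpoints, so an early over-estimate may never be corrected by simply
applying the functions $f_n$.

To deal with this, Baldan et al.~\cite{BGKPW} proposed the
\emph{dampened Mann iteration}
\[
  x_{n+1}=(1-\beta_n)\cdot\bigl(x_n+\alpha_n\cdot(f_n(x_n)-x_n)\bigr),
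\]
with learning rates $\alpha_n$ and dampening factors $\beta_n$. Baldan,
Gurke, K\"onig and Wittbold~\cite{BGKW} then let the parameters depend
on the component and dropped the requirement that $\alpha_n$ has a
positive limit. They prove two main theorems about the schemes they call
\emph{progressing}. The \emph{Exact Case} says that $x_n\to\mu f$ when
$f_n=f$ for all $n$. The \emph{Approximated Case} says that
$\liminf x_n\ge\mu f$ whenever $f_n\to f$ pointwise, and that
$x_n\to\mu f$ if moreover $\mu(\sup_{n\ge N}f_n)\to\mu f$.

The hard part is the lower bound $\liminf x_n\ge\mu f$. The proof
in~\cite{BGKW}, the only one we know at this level of generality,
constructs post-fixpoints indexed by countable ordinals and shows that
$(x_n)$ eventually stays above each of them. Successor and limit
ordinals need separate estimates, and the construction stops because
$\omega_1$ does not embed into the reals. Further reductions handle
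bounded domains, infinite fixpoints and approximations.

None of these steps is needed. As noted in~\cite{BGKW}, the iteration
forgets its starting point. We may therefore restart it at any point and
at any time, and we restart it at
\[
  z=(qf)^k(0),\qquad 0<q<1,
\]
a Kleene iterate of the discounted function $qf$. The function $f$
strictly increases every non-zero component of $z$. From some time on,
this fixed gain outweighs both the dampening and the approximation
error, so an iteration restarted at $z$ never falls below $z$. Letting
$q\to1$ and then $k\to\infty$ gives the lower bound.

Our contributions are thus the following.
\begin{itemize}
\item We prove both main theorems of~\cite{BGKW} by one short argument,
  with no additional hypothesis (\S\ref{sec:main}). It uses only
  Kleene's theorem and the forgetting estimate, and we prove both.
\item We give a direct proof of the convergence theorem of~\cite{BGKW}
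  for sampled simple stochastic games, which needs neither Markov chain
  theory nor optimal policies (\S\ref{sec:ssg}).
\end{itemize}

\section{Preliminaries and Notation}

We write $\Rp=[0,\infty)$, and $x(i)$ for the $i$-th component of a
vector $x$. Order, products, suprema and limits of vectors are taken
componentwise, with suprema and limits allowed in $[0,\infty]^d$. The
norm is $\|x\|=\max_i|x(i)|$. Throughout, $X$ is a \emph{$0$-box}, that
is,
\[
  X=\{x\in\Rp^d\mid x\le x^*\}\qquad\text{for some }x^*\in[0,\infty]^d.
\]
Let $\mathcal F$ be the set of functions $f\colon X\to X$ that are
\emph{monotone} ($x\le y$ implies $f(x)\le f(y)$) and
\emph{non-expansive} ($\|f(x)-f(y)\|\le\|x-y\|$). This set is closed
under finite-valued pointwise limits and suprema.

Following~\cite{BGKW}, we extend $f\in\mathcal F$ to $[0,\infty]^d$ by
\[
  \overline f(p)=\sup\{f(y)\mid y\in X,\ y\le p\}
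\]
and denote by $\mu f$ the least fixpoint of $\overline f$. When it is
finite, it is the least fixpoint of $f$ in $X$. We recall the standard
description of $\mu f$.

\begin{lemma}[Kleene]\label{lem:kleene}
For $f\in\mathcal F$ we have $\mu f=\sup_k f^k(0)$. Moreover,
$\overline f(p)\le p$ implies $\mu f\le p$.
\end{lemma}
\begin{proof}
The sequence $f^k(0)$ is non-decreasing; let $w$ be its supremum. If
$\overline f(p)\le p$, then $f^k(0)\le p$ by induction, so $w\le p$. It
remains to see that $\overline f(w)=w$. For $y\in X$ with $y\le w$,
continuity gives $f(y)=\lim_k f(\min(y,f^k(0)))\le w$, so
$\overline f(w)\le w$. Conversely, $\overline f(w)\ge f^{k+1}(0)$ for
all $k$. \qed
\end{proof}

\paragraph{Dampened Mann iteration.}
A \emph{scheme} is a pair of sequences $(\alpha_n)$, $(\beta_n)$ in
$[0,1]^d$. Together with a sequence $(f_n)$ in $\mathcal F$, it
determines the \emph{step maps}
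\[
  \Phi_n(x)=(1-\beta_n)\cdot
  \bigl((1-\alpha_n)\cdot x+\alpha_n\cdot f_n(x)\bigr).
\]
Each $\Phi_n$ is monotone and satisfies
$0\le\Phi_n(x)\le\max(x,f_n(x))$, so it maps $X$ to $X$. A \emph{run} is
a sequence $(x_n)_{n\ge N}$ in $X$ with $x_{n+1}=\Phi_n(x_n)$, where the
starting time $N$ and the starting point $x_N$ are arbitrary. A scheme
is \emph{exact} if, for every $0$-box and every $f\in\mathcal F$, all
runs with $f_n=f$ converge to $\mu f$.

\begin{definition}[Progressing scheme~\cite{BGKW}]
A scheme is \emph{progressing} if it satisfies the following conditions.
\begin{enumerate}
\item[(P1)] $\beta_n(i)/\alpha_n(i)\to0$ for each $i$, where $0/0=0$ and
  $c/0=\infty$ for $c>0$.
\item[(P2)] There are times $m_0<m_1<\cdots$ such that, for all $k$ and
  $i$, some step $\ell$ with $m_k\le\ell<m_{k+1}$ has
  $\alpha_\ell(i)>0$, and, if $\ell_k(i)$ is the last such step, the
  numbers $b_k=\min_i\beta_{\ell_k(i)}(i)$ satisfy $\sum_k b_k=\infty$.
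\end{enumerate}
\end{definition}

These are the progressing \emph{generalized} Mann schemes of~\cite{BGKW},
except that we also allow parameters equal to $1$. In a chaotic
iteration, component $i$ is skipped at step $n$ by choosing
$\alpha_n(i)=\beta_n(i)=0$. Scalar schemes with $\beta_n/\alpha_n\to0$
and $\sum_n\beta_n=\infty$ are included as well. Indeed, let $(m_k)$
enumerate the steps with $\alpha_n>0$. Then $b_k=\beta_{m_k}$, and by
(P1) this omits only finitely many non-zero $\beta_n$.

\section{Convergence of Dampened Mann Iteration}\label{sec:main}

In this section we fix a progressing scheme and a sequence $(f_n)$ in
$\mathcal F$. In \S\ref{sec:forget} we use (P2) to show that the choice
of the run does not matter. In \S\ref{sec:bounds} we choose two
convenient runs.

\subsection{Forgetting the Starting Point}\label{sec:forget}

The following estimate appears, for a constant sequence $(f_n)$, in the
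first part of the proof of the Exact Case in~\cite{BGKW}.

\begin{lemma}[Forgetting]\label{lem:forget}
Any two runs $(x_n)$ and $(y_n)$ satisfy $\|x_n-y_n\|\to0$.
\end{lemma}
\begin{proof}
Once both runs have started, put $e_n(i)=|x_n(i)-y_n(i)|$. As $f_n$ is
non-expansive,
\begin{equation}\label{eq:error}
  e_{n+1}(i)\le(1-\beta_n(i))
  \bigl((1-\alpha_n(i))\,e_n(i)+\alpha_n(i)\,\|e_n\|\bigr).
\end{equation}
The right-hand side is at most $(1-\beta_n(i))\|e_n\|$, so $\|e_n\|$ is
non-increasing. It is also at most $e_n(i)$ when $\alpha_n(i)=0$. Hence,
for all large $k$ and all $i$, writing $\ell=\ell_k(i)$,
\[
  e_{m_{k+1}}(i)\le e_{\ell+1}(i)\le(1-\beta_\ell(i))\,\|e_\ell\|
  \le(1-b_k)\,\|e_{m_k}\|.
\]
Thus $\|e_{m_{k+1}}\|\le(1-b_k)\|e_{m_k}\|$, and $\sum_k b_k=\infty$
gives $\|e_n\|\to0$. \qed
\end{proof}

\subsection{Exact and Approximated Functions}\label{sec:bounds}

Suppose now that $f_n\to f$ pointwise, and put $g_N=\sup_{n\ge N}f_n$.
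Then $f$ and $g_N$ belong to $\mathcal F$. Since
$f\le g_{N+1}\le g_N$, Lemma~\ref{lem:kleene} gives
$\mu f\le\mu g_{N+1}\le\mu g_N$.

\begin{maintheorem}[Exact and Approximated Case]\label{thm:main}
For a progressing scheme and a sequence $(f_n)$ in $\mathcal F$
converging pointwise to $f$, every run $(x_n)$ satisfies
\[
  \mu f\;\le\;\liminf_{n\to\infty}x_n\;\le\;\limsup_{n\to\infty}x_n
  \;\le\;\lim_{N\to\infty}\mu g_N .
\]
In particular, $x_n\to\mu f$ whenever $\mu g_N\to\mu f$, and progressing
schemes are exact.
\end{maintheorem}
\begin{proof}
\emph{Upper bound.} Fix $N$ and let $p=\mu g_N$. If $y\in X$, $y\le p$
and $n\ge N$, then $f_n(y)\le g_N(y)\le\overline{g_N}(p)=p$, and so
$\Phi_n(y)\le p$. The run started from $0$ at time $N$ therefore stays
below $p$. By Lemma~\ref{lem:forget}, $\limsup x_n\le p$.

\smallskip\noindent
\emph{Lower bound.} Fix $k\ge0$ and $0<q<1$, and let $z=(qf)^k(0)$. The
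iterates of $0$ under the monotone map $qf\colon X\to X$ are
non-decreasing, so $z\le qf(z)$. We claim that
\begin{equation}\label{eq:barrier}
  \Phi_n(z)\ge z\qquad\text{for all large }n.
\end{equation}
This is trivial in the components with $z(i)=0$. In every other
component we have $f(z)(i)\ge z(i)/q>z(i)$. By (P1), for large $n$ we
can write $\beta_n=r_n\cdot\alpha_n$ with $r_n\to0$; in particular
$\beta_n\to0$. Then
\[
  \Phi_n(z)-z
  =\alpha_n\cdot\bigl[(1-\beta_n)\cdot(f_n(z)-z)-r_n\cdot z\bigr].
\]
The bracket tends to $f(z)-z$, so it is eventually positive in each
component with $z(i)>0$. This proves~\eqref{eq:barrier}.

Start a run from $z$ at a time from which on~\eqref{eq:barrier} holds.
It stays above $z$, because $y\ge z$ implies
$\Phi_n(y)\ge\Phi_n(z)\ge z$. By Lemma~\ref{lem:forget},
\[
  \liminf_{n\to\infty}x_n\ge(qf)^k(0).
\]
For fixed $k$, the right-hand side is continuous in $q\in[0,1]$, since
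$f$ is continuous. Letting $q\to1$ gives $\liminf x_n\ge f^k(0)$, and
the supremum over $k$ gives $\liminf x_n\ge\mu f$.

\smallskip\noindent
Finally, if $f_n=f$ for all $n$, then $g_N=f$ and the two bounds
coincide. \qed
\end{proof}

The discount is what makes~\eqref{eq:barrier} true. For example, if
$d=1$ and all $f_n$ are constantly $1$, the undiscounted iterate
$f(0)=1$ has $\Phi_n(1)=1-\beta_n$.

\begin{remark}[The role of (P2)]\label{rem:max}
Condition (P2) enters only through Lemma~\ref{lem:forget}, which lets us
say precisely how far it can be weakened. Consider any scheme with (P1)
and all $\beta_n(i)<1$. Let $(u_n)$ be its run from $u_0=(1,\dots,1)$
for the function $M(x)=(\|x\|,\dots,\|x\|)$ on $\Rp^d$, which
\cite{BGKW} uses for $d=2$ to show that (P1) does not suffice. Then
\emph{the scheme is exact if and only if $u_n\to0$.} Necessity holds
because $\mu M=0$. For sufficiency, note that $(u_n)$
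satisfies~\eqref{eq:error} with equality and has positive entries. So
for any two runs there are $N$ and $C$ with $e_N\le Cu_N$, and
\eqref{eq:error} gives $e_n\le Cu_n$ for all $n\ge N$. Hence the
conclusion of Lemma~\ref{lem:forget} holds, and with it that of Main
Theorem~\ref{thm:main}.
\end{remark}

\section{Application to Stochastic Games}\label{sec:ssg}

We next verify the hypothesis $\mu g_N\to\mu f$ for sampled games.
In~\cite{BGKW} this is done by passing from Markov chains to MDPs and
then to games, using optimal memoryless policies. We instead exhibit a
vector close to $\mu f$ that is a pre-fixpoint of almost all $f_n$.

\subsection{Games and Samplings}

A \emph{simple stochastic game} $G$ has a finite set of states
$S=S_{\max}\uplus S_{\min}$ and a finite set $A(s)$ of actions in each
state $s$. Each $a\in A(s)$ has a reward $R_a(s)\in\Rp$ and a
probability distribution $T_a(s,\cdot)$ on $S\cup\{\bot\}$, where $\bot$
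stands for termination. For $v\in[0,\infty]^S$ we set $v(\bot)=0$ and,
with $0\cdot\infty=0$,
\[
  Q(v)(s,a)=R_a(s)+\sum_{t\in S\cup\{\bot\}}T_a(s,t)\,v(t).
\]
The \emph{Bellman operator} $f_G\colon\Rp^S\to\Rp^S$ is defined by
\[
  f_G(v)(s)=
  \begin{cases}
    \max_{a\in A(s)}Q(v)(s,a)&\text{if }s\in S_{\max},\\
    \min_{a\in A(s)}Q(v)(s,a)&\text{if }s\in S_{\min},
  \end{cases}
\]
with value $0$ if $A(s)=\emptyset$. It is monotone and non-expansive.
The same formula describes $\overline{f_G}$ on $[0,\infty]^S$, because
$\overline{f_G}(v)=\lim_{c\to\infty}f_G(\min(v,c))$ and there are only
finitely many actions.

\begin{definition}[Sampling~\cite{BGKW}]
A \emph{sampling} of $G$ is a sequence of games $G_n$ with the same
states, partition and actions as $G$, whose rewards and probabilities
converge to those of $G$. In addition, any reward $R_a(s)$ or
probability $T_a(s,t)$, $t\in S\cup\{\bot\}$, that is $0$ in $G$ must be
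$0$ in every $G_n$.
\end{definition}

We write $Q_n$ for the function $Q$ of $G_n$. Clearly $f_{G_n}\to f_G$
pointwise.

\subsection{Convergence for Sampled Games}

\begin{theorem}[Sampled games]\label{thm:ssg}
Let $(G_n)$ be a sampling of $G$ and let $g_N=\sup_{n\ge N}f_{G_n}$.
Then $\mu g_N\to\mu f_G$. Consequently, every run of a progressing
scheme on $(f_{G_n})$ converges to $\mu f_G$.
\end{theorem}
\begin{proof}
Let $v=\mu f_G$, fix $\varepsilon>0$ and put $p=v+\varepsilon\sqrt v$,
componentwise. It suffices to show that
\begin{equation}\label{eq:prefix}
  \overline{f_{G_n}}(p)\le p\qquad\text{for all large }n.
\end{equation}
Indeed, for large $N$ we then have
$\overline{g_N}(p)=\sup_{n\ge N}\overline{f_{G_n}}(p)\le p$, so
$v\le\mu g_N\le p$ by Lemma~\ref{lem:kleene}. Letting $\varepsilon\to0$
gives the first assertion, and Main Theorem~\ref{thm:main} gives the
second.

Inequality~\eqref{eq:prefix} is trivial at states with $v(s)=\infty$ or
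$A(s)=\emptyset$. At any other state $s$, the inequality
$Q(v)(s,a)\le v(s)$ holds for all actions if $s\in S_{\max}$, and for at
least one action if $s\in S_{\min}$, since $v$ is a fixpoint. As there
are finitely many pairs $(s,a)$, it is enough to prove that each such
action satisfies $Q_n(p)(s,a)\le p(s)$ for large $n$.

Let $r=R_a(s)$, let $D$ be the support of $T_a(s,\cdot)$, and let $V$ be
the random variable $v(t)$ with $t$ drawn from $T_a(s,\cdot)$. We have
$r+\E V\le v(s)<\infty$, so $v$ and $p$ are finite on $D$. By Jensen's
inequality, $\E\sqrt V\le\sqrt{\E V}\le\sqrt{r+\E V}$, and therefore
\begin{equation}\label{eq:jensen}
  Q(p)(s,a)=r+\E V+\varepsilon\,\E\sqrt V
  \le r+\E V+\varepsilon\sqrt{r+\E V}\le p(s).
\end{equation}
The sampled distributions are all supported in $D$. There are two cases.
\begin{itemize}
\item If $r>0$ or $v$ is not constant on $D$, the first inequality
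  in~\eqref{eq:jensen} is strict. Since $Q_n(p)(s,a)\to Q(p)(s,a)$, we
  get $Q_n(p)(s,a)<p(s)$ for large $n$.
\item If $r=0$ and $v$ is constant on $D$, then the sampled rewards are
  $0$ and $p$ is constant on $D$. So $Q_n(p)(s,a)=Q(p)(s,a)\le p(s)$ for
  all $n$. \qed
\end{itemize}
\end{proof}

\section{Conclusion}

Dampened Mann iteration combines the averaging of Mann~\cite{Mann} with
the vanishing pull towards an anchor due to Halpern~\cite{Halpern}; see
also Kim and Xu~\cite{KimXu}. Its use for least fixpoints of
approximated functions was introduced in~\cite{BGKPW}. The statements of
Main Theorem~\ref{thm:main} and Theorem~\ref{thm:ssg} are due
to~\cite{BGKW}, as are the forgetting estimate and the upper bound by
comparison with a run from $0$.

The ingredients of our lower bound also have precedents. Comparing an
iteration with the discounted maps $qf$ goes back to~\cite{Halpern},
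and~\cite{BGKW} uses these maps, after the transfinite induction, to
pass from finite to infinite fixpoints. Vectors whose positive
components are strictly increased by the value operator serve as lower
bounds in Everett's analysis of recursive games~\cite{Everett}. What we
add is the observation~\eqref{eq:barrier} that the explicit vectors
$(qf)^k(0)$ are post-fixpoints of all late step maps. Combined with a
restart, it replaces the transfinite construction and the reductions
around it.

Continuity of game values under perturbations that preserve the support
has been studied for other objectives by Solan~\cite{Solan} and
Chatterjee~\cite{Chatterjee}. Our proof of Theorem~\ref{thm:ssg} does
not rely on those results.

Finally, the proof of Main Theorem~\ref{thm:main} separates the two
conditions on a scheme: (P2) makes all runs merge, and (P1) provides one
run that stays high enough. The lower bound uses the convergence of
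$(f_n)$ only at the single point $z$, which may help in treating noisy
approximations that converge only on average, a question raised
in~\cite{BGKW}.

\begin{thebibliography}{9}

\bibitem{BGKPW}
P.~Baldan, S.~Gurke, B.~K\"onig, T.~Padoan, and F.~Wittbold.
Approximating fixpoints of approximated functions.
arXiv:2501.08950, 2025.

\bibitem{BGKW}
P.~Baldan, S.~Gurke, B.~K\"onig, and F.~Wittbold.
Computing fixpoints of learned functions: Chaotic iteration and simple
stochastic games. In \emph{Proc.\ TACAS}, 2026. arXiv:2601.16142.

\bibitem{Chatterjee}
K.~Chatterjee.
Robustness of structurally equivalent concurrent parity games.
In \emph{Proc.\ FoSSaCS}, LNCS 7213, pages 270--285. Springer, 2012.

\bibitem{Everett}
H.~Everett. Recursive games.
In \emph{Contributions to the Theory of Games III}, Annals of
Mathematics Studies 39. Princeton University Press, 1957.

\bibitem{Halpern}
B.~Halpern. Fixed points of nonexpanding maps.
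\emph{Bull.\ Amer.\ Math.\ Soc.}, 73:957--961, 1967.

\bibitem{KimXu}
T.-H.~Kim and H.-K.~Xu.
Strong convergence of modified Mann iterations.
\emph{Nonlinear Anal.}, 61:51--60, 2005.

\bibitem{Mann}
W.~R.~Mann. Mean value methods in iteration.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 4:506--510, 1953.

\bibitem{Solan}
E.~Solan.
Continuity of the value of competitive Markov decision processes.
\emph{J.\ Theoret.\ Probab.}, 16:831--845, 2003.

\end{thebibliography}
\end{document}
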